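\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\om{\omega}
\def\rr{\mathbb R}
\def\nn{\mathbb N}
\def\EE{\mathbb E}
\def\bfe{\mathbf e}
\def\rg{\overline{g}}
\DeclareMathOperator{\sgn}{sgn}

\title[Failure of saturation for reduced Kronecker coefficients]
{An elementary disproof of saturation\\ for reduced Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Pak and Panova that
the \emph{reduced Kronecker coefficients} $\rg(\al,\be,\ga)$ violate the
\emph{saturation property}, covering both of their families of counterexamples.
Vanishing comes from the Pieri rule. Positivity comes from a single
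contraction of three polytabloids, which turns out to be a nonzero multiple
of the mean of an even power of a real polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
For $\la,\mu,\nu\vdash n$, the \emph{Kronecker coefficient}
$$
g(\la,\mu,\nu)\,:=\,\frac1{n!}\sum_{\si\in S_n}\chi^\la(\si)\,\chi^\mu(\si)\,\chi^\nu(\si)
$$
is the dimension of the space of $S_n$-invariant trilinear forms on the product
$S^\la\times S^\mu\times S^\nu$ of Specht modules.
Write $\al[n]:=(n-|\al|,\al_1,\al_2,\ldots)$. The \emph{reduced Kronecker
coefficient} of Murnaghan~\cite{Mur} is the stable value
$$
(\circ)\qquad\quad \rg(\al,\be,\ga)\,:=\,g\bigl(\al[n],\be[n],\ga[n]\bigr)
\quad\text{for all sufficiently large } n.
$$

\subsection{Saturation property}
Let $N\al:=(N\al_1,N\al_2,\ldots)$. Call a triple $(\al,\be,\ga)$
\emph{unsaturated} if
$$
\rg(\al,\be,\ga)=0\qquad\text{and}\qquad \rg(N\al,N\be,N\ga)>0
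\quad\text{for some } N>1.
$$
After Knutson and Tao~\cite{KT} proved saturation for the
Littlewood--Richardson coefficients, Kirillov \cite[Conj.~2.33]{Kir} and
Klyachko \cite[Conj.~6.2.4]{Kly} conjectured that there are no such triples.
The first main result of~\cite{PP} refutes this.

\begin{thm}[Pak and Panova~\cite{PP}]\label{t:PP}
The triple $\bigl(1^{k^2-1},1^{k^2-1},k^{k-1}\bigr)$ is unsaturated for each
$k\ge3$. If $\ga$ is any partition with $\ga_2\ge3$, then $(a^b,a^b,\ga)$ is
unsaturated for infinitely many $(a,b)\in\nn^2$.
\end{thm}

The proof in~\cite{PP} rests on four earlier theorems: Dvir's bound on the
Durfee size~\cite{Dvir}, the semigroup property~\cite{CHM}, the positivity
of $g(\la,\la,\la)$ for self-conjugate~$\la$ due to Bessenrodt and
Behns~\cite{BB}, and a positivity theorem of Ikenmeyer and Panova for
rectangular shapes~\cite{IP}.

\subsection{An explicit version}
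Our proof needs none of these, nor the monotonicity of the sequence
in~$(\circ)$. It treats both families at once, and gives the following
statement.

\begin{thm}\label{t:main}
Let $a\ge1$, let $\ga$ be a partition with $\ga_{a^2+1}>2a$, and let
$\al=(a^b)$, where $b\ge|\ga|$. Then
$$
\rg(\al,\al,\ga)=0\qquad\text{and}\qquad
\rg(N\al,N\al,N\ga)>0\quad\text{for } N=2^{\ell(\ga)}.
$$
\end{thm}

Here $\ell(\ga)$ is the number of parts. Theorem~\ref{t:PP} follows by
taking $a=1$. Indeed, the condition on~$\ga$ then reads $\ga_2\ge3$, so
every pair $(1,b)$ with $b\ge|\ga|$ works in the second claim. For the first
claim, note that $\ga=(k^{k-1})$ has $\ga_2=k\ge3$ and $|\ga|\le k^2-1$.

The idea is to build an invariant trilinear form from a matrix of linear forms
whose determinant is a power of $x_1^2+\ldots+x_\ell^2$. Such a power is a
Gaussian moment, and this turns a large signed sum into the mean of a
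nonnegative function. The origins of the ingredients are discussed
in~\S\ref{ss:credit}.

\section{Failure of the saturation property}

\subsection{Preliminaries}
We work over~$\rr$, with the standard inner product on tensor powers
of~$\rr^d$. Besides the Frobenius characteristic, we use three textbook facts,
see \cite{Sag} and \cite[Ch.~7]{EC2}.

First, $\chi^{\la'}=\sgn\cdot\chi^\la$. Second, the \emph{Pieri rule}:
$s_\la h_r$ (resp.\ $s_\la e_r$) is the sum of the $s_\nu$ for which $\nu$ is
obtained from~$\la$ by adding $r$ squares, no two in one column
(resp.\ row).

The third is the construction of $S^\la$ from \emph{polytabloids}. For $r\le d$, let
$$
\om_r\,:=\,\sum_{\si\in S_r}\sgn(\si)\;\bfe_{\si(1)}\otimes\cdots\otimes\bfe_{\si(r)}
\ \in\,(\rr^d)^{\otimes r}.
$$
Given $\la\vdash n$ with $\ell(\la)\le d$, split the $n$ tensor positions of
$(\rr^d)^{\otimes n}$ into ordered blocks whose sizes are the column lengths
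of~$\la$, and place $\om_{|B|}$ on each block~$B$. The resulting tensor
generates an $S_n$-module isomorphic to~$S^\la$.

\subsection{Two lemmas}
We begin with vanishing.

\begin{lemma}\label{l:zero}
Let $\la,\mu\vdash n$. If $\mu_2\le a$ and $\la_{a^2+2}>2a$, then
$g(\mu,\mu,\la)=0$.
\end{lemma}

\begin{proof}
Let $m_0:=\mu_1$, and let $m_1,\ldots,m_a\ge0$ be the column lengths of
$(\mu_2,\mu_3,\ldots)$. By the Pieri rule, $S^\mu$ occurs in the module $M$
with characteristic $e_{m_1}\cdots e_{m_a}h_{m_0}$. This module is a direct
sum of lines permuted by~$S_n$, one for each ordered set partition
$I=(I_0,\ldots,I_a)$ of $\{1,\ldots,n\}$ with $|I_p|=m_p$. On the line of~$I$,
permutations of $I_0$ act trivially, and those of the other blocks act by sign.

Thus $M\otimes M$ is a direct sum of lines indexed by pairs $(I,J)$. The
stabilizer of such a line is the product of the symmetric groups of the sets
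$I_p\cap J_q$. A factor acts by sign if exactly one of $p,q$ is zero, and
trivially otherwise. So each orbit of lines has as its characteristic a
product of $a^2+1$ functions $h_r$ and $2a$ functions~$e_r$. By the Pieri rule,
the former create at most $a^2+1$ rows, and each of the latter adds at most one
square to row $a^2+2$. Hence $S^\la$ does not occur in $M\otimes M$.
\end{proof}

A \emph{$\mu$-filling} of $\la$ is a filling of its Young diagram in which each
$i$ appears $\mu_i$ times, and no column has a repeated entry.

\begin{lemma}\label{l:pos}
Let $\la,\mu\vdash n$, let $\ell:=\ell(\la)\ge2$, and let $N:=2^{\ell-1}$.
If $\la$ has a $\mu$-filling, then $g(N\mu,N\mu,N\la)>0$.
\end{lemma}

\begin{proof}
\emph{An invariant form.} For $x\in\rr^\ell$, define
$$
A_1:=(x_1),\qquad
A_j:=\begin{pmatrix}x_jI&A_{j-1}\\ A_{j-1}&-x_jI\end{pmatrix}
\quad\text{for } 2\le j\le\ell.
$$
By induction, $A_j^2=(x_1^2+\ldots+x_j^2)I$. The matrix $A_\ell$ has even
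size~$N$, so $\det A_\ell=\pm|x|^N$ as polynomials in~$x$.
Let $A(x)$ be the block diagonal matrix of size $d:=N\mu_1$ with all blocks
equal to~$A_\ell$. Its entries are linear in~$x$, so the rule
$$
\langle y*z,\,x\rangle\,=\,y^{\mathsf T}A(x)\,z
$$
defines a bilinear product $*:\rr^d\times\rr^d\to\rr^\ell$. Applying it in
each tensor position gives a product
$(\rr^d)^{\otimes r}\times(\rr^d)^{\otimes r}\to(\rr^\ell)^{\otimes r}$
which commutes with~$S_r$. Thus $(y,z,t)\mapsto\langle y*z,t\rangle$ is an
$S_r$-invariant trilinear form on these tensor powers.

\smallskip
\emph{A Gaussian moment.} Let $r\le d$ be a positive multiple of~$N$, and let
$u$ be a standard Gaussian vector in~$\rr^\ell$. We claim that
\begin{equation}\label{eq:moment}
\om_r*\om_r\,=\,c_r\,\EE\bigl[u^{\otimes r}\bigr]\quad\text{for some } c_r\ne0.
\end{equation}
Both sides are symmetric tensors, the left one because $\sgn^2=1$. It
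therefore suffices to compare their inner products with all $x^{\otimes r}$.
The leading $r\times r$ minor of $A(x)$ is $\pm|x|^r$, so
$$
\langle\om_r*\om_r,\,x^{\otimes r}\rangle\,=\,
\sum_{\si,\tau\in S_r}\sgn(\si\tau)\prod_{i=1}^r A(x)_{\si(i),\tau(i)}
\,=\,\pm\, r!\,|x|^r.
$$
Since $r$ is even, we also have $\EE\bigl[\langle u,x\rangle^r\bigr]=(r-1)!!\,|x|^r$.
This gives~\eqref{eq:moment}.

\smallskip
\emph{The contraction.} Repeat each column of the $\mu$-filling $N$ times, to
get an $N\mu$-filling $T$ of~$N\la$. Use the squares of $N\la$, read row by
row, as tensor positions. Define $v\in(\rr^d)^{\otimes Nn}$ by placing
$\om_{N\mu_i}$ on the squares with entry~$i$, for each~$i$. Define
$w\in(\rr^\ell)^{\otimes Nn}$ by placing $\om_{|C|}$ on each column~$C$. These
are polytabloids, generating $S^{(N\mu)'}$ and $S^{N\la}$, respectively.

Let $u_1,u_2,\ldots$ be independent copies of~$u$. Applying~\eqref{eq:moment}
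to each block of~$v$, we get
$$
v*v\,=\,c\;\EE\Bigl[\,\bigotimes_{s\in N\la}u_{T(s)}\Bigr],
\qquad\text{where}\quad c=\prod_i c_{N\mu_i}\ne0.
$$
Now take the inner product with~$w$. A column $C$ with entries
$i_1,\ldots,i_m$ contributes the determinant $\Delta_C$ formed by the first
$m$ coordinates of $u_{i_1},\ldots,u_{i_m}$. Every column of $\la$ was
repeated $N$ times, so
\begin{equation}\label{eq:key}
\langle v*v,\,w\rangle\,=\,
c\;\EE\Bigl[\,\prod_{C\text{ column of }\la}\Delta_C^{\,N}\Bigr].
\end{equation}
The entries of a column are distinct, so each $\Delta_C$ is a nonzero real
polynomial in the coordinates of the~$u_i$. As $N$ is even, the expectation is
positive. Our invariant form is thus nonzero on
$S^{(N\mu)'}\times S^{(N\mu)'}\times S^{N\la}$. Since
$\bigl(\chi^{(N\mu)'}\bigr)^2=\bigl(\chi^{N\mu}\bigr)^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
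Take any $n\ge ab+\ga_1$, and set $\mu:=\al[n]=(n-ab,a^b)$ and $\la:=\ga[n]$.
We have $\mu_2=a$ and $\la_{a^2+2}=\ga_{a^2+1}>2a$, so $g(\mu,\mu,\la)=0$ by
Lemma~\ref{l:zero}.

Next, we find a $\mu$-filling of~$\la$. Write $2,3,\ldots,|\ga|+1$ in the
squares below the first row, and write $1$ in the first $\ga_1$ squares of the
first row. These entries are available because $b\ge|\ga|$ and
$\mu_1\ge\ga_1$. Each remaining square is a column by itself, so the unused
entries can be placed arbitrarily. For $N=2^{\ell(\ga)}$,
Lemma~\ref{l:pos} gives
$$
g\bigl((N\al)[Nn],\,(N\al)[Nn],\,(N\ga)[Nn]\bigr)\,=\,g(N\mu,N\mu,N\la)\,>\,0.
$$
Both claims now follow from~$(\circ)$ by taking $n$ large. \qed

\section{Final remarks and open problems}

\subsection{}\label{ss:credit}
Lemma~\ref{l:zero} is known. It is a special case of the hook theorem for
Kronecker products of Berele and Regev~\cite{BR}; for $a=1$, see also the
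explicit formulas in~\cite{Ros}. Our proof of it is the usual Mackey
decomposition.

The closest predecessor of Lemma~\ref{l:pos} is Kumar's theorem~\cite{Kum},
which covers $\mu=(1^n)$ for every even $N\ge\ell(\la)$ satisfying the
Alon--Tarsi conjecture. Kumar evaluates the same kind of invariant on a diagonal
matrix of linear forms, which leads to a signed count of Latin squares. We
avoid that count by using the classical Clifford matrices~\cite{BW}, whose use
for determinantal representations of powers of quadrics is also well known,
see~\cite{NT}. The device of making a pairing into a sum of squares, as
in~\eqref{eq:key}, comes from the proof of Weintraub's conjecture by
B\"urgisser, Christandl and Ikenmeyer~\cite{BCI1}.

The same authors used moment polytopes to prove positivity for
rectangular~$\mu$ with an unspecified stretching factor~\cite{BCI2}. Their
theorem, or Kumar's, could also replace \cite{BB} and~\cite{IP} in the proof of
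Theorem~\ref{t:PP}, but both take much more work than Lemma~\ref{l:pos}.
Finally, $\la$ has a $\mu$-filling exactly when $\la$ dominates~$\mu$. Under
this hypothesis no stretching is needed if $\mu$ is a staircase~\cite{Ike},
or more generally has distinct parts~\cite{LS}.

\subsection{}
The proof of Lemma~\ref{l:pos} works for any $N\times N$ matrix of linear
forms with $N$ even and determinant $\pm|x|^N$. Complex coefficients are
allowed if the inner product is extended bilinearly. The matrix
$$
\begin{pmatrix}x_1+\mathrm{i}x_2&x_3+\mathrm{i}x_4\\
-x_3+\mathrm{i}x_4&x_1-\mathrm{i}x_2\end{pmatrix}
$$
then shows that $N=2$ suffices in Theorem~\ref{t:main} whenever
$\ell(\ga)\le3$. This includes the cases $k=3,4$ of Theorem~\ref{t:PP}.

\subsection{}
Theorem~\ref{t:PP} does not specify the stretching factor. For the triple
$\bigl(1^{k^2-1},1^{k^2-1},k^{k-1}\bigr)$, the proof in~\cite{PP} gives $N=k$,
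which is smaller than our $N=2^{k-1}$. In the other direction,
Lemma~\ref{l:zero} with $a=N$ shows that positivity requires $N^2\ge k-1$.
The least possible $N$ thus lies between $\sqrt{k-1}$ and~$k$. What is its
order of growth?

\end{document}
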